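\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newcommand{\ov}{\overline}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}

\title[Product of a curve and a surface]{One-cycles on the product of a curve and a $CH_0$-trivial surface over a finite field: a short proof}
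\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the product of a curve and a geometrically $CH_0$-trivial surface over a finite field. We give a short proof that the cokernel of the integral $\ell$-adic cycle map for $1$-cycles on $X$, and the third unramified cohomology group of $X$, are quotients of one explicit finite group. This contains the main theorems of Colliot-Th\'el\`ene and Scavia on such products, in the unconditional form due to Scavia. The proof needs neither the Merkurjev--Suslin theorem nor class field theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F$, an algebraic closure $\ov\F$ and a prime $\ell$ invertible in $\F$. Put $G=\Gal(\ov\F/\F)$. For a smooth projective geometrically connected threefold $X$ over $\F$, with $\ov X=X\times_\F\ov\F$, consider the cycle maps
\begin{align}
\cl\colon CH^2(X)\otimes\Zl&\to H^4(X,\Zl(2)),\label{strong}\\
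CH^2(X)\otimes\Zl&\to H^4(\ov X,\Zl(2))^G.\label{weak}
\end{align}
According to the Tate conjecture, their cokernels are finite. Its strong integral form asks that \eqref{strong} be onto. This means that \eqref{weak} is onto and that the \emph{geometrically trivial} classes, those which vanish on $\ov X$, are algebraic. By \cite[Th\'eor\`eme 1.1]{Kahn} and \cite[Th\'eor\`eme 2.2]{CTK}, the torsion subgroup of $\Coker(\cl)$ is the quotient of the unramified cohomology group $H^3_\nr(X,\QZ(2))$ by its maximal divisible subgroup. Whether this unramified group vanishes for all threefolds is \cite[Question 5.4]{CTK}.

From now on $X=C\times_\F S$, where $C$ is a curve with Jacobian $J$ and $S$ is a surface, both smooth, projective and geometrically connected. Except in the two final remarks, $S$ is \emph{geometrically $CH_0$-trivial}: for every algebraically closed field $\Omega\supset\F$, each class of degree zero in $CH_0(S_\Omega)$ is torsion. Enriques surfaces are examples. Over $\mathbb C$, their products with elliptic curves can violate the integral Hodge conjecture \cite{BO}. Over $\F$, Pirutka \cite{Pirutka} proved that $H^3_\nr(X,\QZ(2))=0$ when $H^1(S,\mathcal O_S)=0$ and $\NS(\ov S)$ is torsion-free. Colliot-Th\'el\`ene and Scavia \cite{CTS}, and then Scavia \cite{Scavia}, allowed torsion in $\NS(\ov S)$.

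The purpose of this note is to give a short proof of the following statement.

\begin{thm}\label{main}
There are surjective homomorphisms of finite groups
\[
\Hom_G(\NS(\ov S)\{\ell\},J(\ov\F))\twoheadrightarrow\Coker(\cl)\twoheadrightarrow H^3_\nr(X,\QZ(2)).
\]
\end{thm}

\begin{cor}\label{maincor}
Suppose that
\begin{equation}\label{cond}
\Hom_G(\NS(\ov S)\{\ell\},J(\ov\F))=0.
\end{equation}
Then the cycle map \eqref{strong} is surjective and $H^3_\nr(X,\QZ(2))=0$.
\end{cor}

The corollary contains the four main theorems of \cite{CTS}. Th\'eor\`eme 1.1 there is the case $\NS(\ov S)\{\ell\}=0$. Th\'eor\`eme 1.2 says that under \eqref{cond} the group $H^3_\nr(X,\QZ(2))$ injects into $H^3_\nr(\ov X,\QZ(2))$. Th\'eor\`emes 1.3 and 1.4 draw their conclusions from \eqref{cond} and one further hypothesis, respectively the surjectivity of the cycle map of $\ov X$ and the Tate conjecture for all surfaces. These further hypotheses were removed in \cite[Th\'eor\`eme 1.4]{Scavia}. Theorem \ref{main} can also be deduced from \cite{Scavia} and \cite{CTK}, so our contribution concerns the proof.

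For example, take $\ell=2$ and let $S$ be an Enriques surface. The first group in Theorem \ref{main} is then $J(\F)[2]$, so \eqref{cond} holds exactly when $J(\F)$ has odd order. We do not decide whether \eqref{cond} can be dropped from the corollary.

Here is how the proofs compare. The one in \cite{CTS} studies Galois descent for $CH^2(X)$ by means of $\mathcal K_2$-cohomology and the Merkurjev--Suslin theorem. The one in \cite{Scavia} splits the group of geometrically trivial classes into three summands. It treats them with Lang's class field theory, a comparison of cycle classes with cup products in Galois cohomology which takes up most of two sections, and a norm argument. It then passes to $H^3_\nr$ through the theorem of \cite{Kahn,CTK} quoted above.

In \S\ref{kernel} we obtain all geometrically trivial classes at once, as images of \emph{torsion} classes in $H^2(C\times D,\Zl(1))$ for a single curve $D\to S$. Torsion classes of degree $2$ are algebraic by the Kummer sequence, so we never have to compute the class of a cycle there. In \S\ref{end} we pass to $H^3_\nr$ with two Gysin sequences.

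Several ideas are borrowed. The closest earlier work is that of Scavia and Suzuki. They observed, using $\ell$-adic Abel--Jacobi maps, that geometrically trivial classes are algebraic whenever $H^3(\ov X,\Zl(2))$ has strong coniveau $1$; see \cite[\S1.3]{SS} and also \cite[\S2.2]{SS26}. Proposition \ref{trivial} is an instance of their principle, proved directly. In \cite{SS} the passage to $H^3_\nr$ again relies on \cite{CTK}. Our replacement for that step, Proposition \ref{unram}, follows Schreieder's method of removing closed subsets of codimension $2$ \cite[\S3]{Refined}. Lemma \ref{exponent} is the generic point argument of Bloch and Srinivas \cite{BS}. The K\"unneth computation in Proposition \ref{coker} is that of \cite[Remarque 4.6(i)]{CTS}. All four statements are proved in full below.

\subsection*{Notation and reminders}
For an abelian group $A$, we write $A\{\ell\}$ for its $\ell$-primary torsion and $T_\ell A=\varprojlim A[\ell^n]$. The group $T_\ell A$ is torsion-free, and it is zero if $A\{\ell\}$ has finite exponent. For a $G$-module $M$ we put $M_G=M/(\sigma-1)M$, where $\sigma$ is the Frobenius element.

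Varieties need not be connected. Cohomology is \'etale. For a variety $V$ over $\F$ or $\ov\F$, the $\Zl$-modules $H^i(V,\Zl(j))$ are finitely generated. A class is \emph{algebraic} if it is a $\Zl$-linear combination of classes of cycles. If $V$ is smooth, projective and integral over a field $K$, then $H^i_\nr(V,\QZ(j))$ is the group of classes in $H^i(K(V),\QZ(j))$ with zero residue at all points of codimension $1$ of $V$.

We use Bertini's theorem over $\ov\F$, the K\"unneth formula, Poincar\'e duality, purity for smooth pairs and the cohomological dimension of affine varieties; for the last four see \cite[Chapter VI]{Milne}. We also use the following general facts.

\smallskip
(A) \emph{Kummer theory.} For $V$ smooth and projective over $\F$ or $\ov\F$, the sequence
\[
\Pic(V)\otimes\Zl\to H^2(V,\Zl(1))\to T_\ell\Br(V)\to0
\]
is exact. In particular, torsion classes in $H^2(V,\Zl(1))$ are algebraic. Over $\ov\F$ one also has $H^1(V,\mu_{\ell^n})=\Pic(V)[\ell^n]$.

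\smallskip
(B) \emph{Hochschild--Serre.} For a variety $V$ over $\F$, the sequence
\[
0\to H^{i-1}(\ov V,\Zl(j))_G\to H^i(V,\Zl(j))\to H^i(\ov V,\Zl(j))^G\to0
\]
is exact. Let $f\colon V\to W$ be a morphism of smooth projective equidimensional $\F$-varieties. The Gysin maps $f_*$ come from morphisms of complexes of sheaves on $W$, so they respect these sequences. They send algebraic classes to algebraic classes.

\smallskip
(C) \emph{Lang--Weil} \cite{LW}. A geometrically integral $\F$-variety has points over all sufficiently large finite extensions, hence a zero-cycle of degree $1$. We fix such zero-cycles $c$ on $C$ and $s$ on $S$.

\smallskip
(D) \emph{Evaluation on zero-cycles} (\cite[\S2]{Merkurjev}; see also \cite[\S5]{Survey}). Let $V$ be smooth, projective and geometrically integral over a field $K\supset\F$, and let $\alpha\in H^i_\nr(V,\QZ(j))$. For all fields $L\supset K$ there are homomorphisms
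\[
\langle-,\alpha\rangle\colon CH_0(V_L)\to H^i(L,\QZ(j)),
\]
compatible with extension of $L$. For the generic point $\eta\in V(K(V))$ one has $\langle\eta,\alpha\rangle=\alpha$.

\section{Zero-cycles on $S$}\label{zero}

The hypothesis on $S$ enters only through the next lemma.

\begin{lemma}\label{exponent}
Let $K\supset\F$ be a field and let $i>\cd_\ell(K)$. Then $H^i_\nr(S_K,\QZ(j))$ has finite exponent for every $j$.
\end{lemma}

\begin{proof}
Let $L=K(S)$ and let $\eta\in S(L)$ be the generic point. The class $\eta-s_L\in CH_0(S_L)$ has degree zero. It becomes torsion over an algebraic closure of $L$, hence over a finite extension of $L$. Taking the norm, we find $N>0$ with $N(\eta-s_L)=0$. For every unramified class $\alpha$, fact (D) gives
\[
N\alpha=N\langle\eta,\alpha\rangle=N\langle s_L,\alpha\rangle.
\]
The class $\langle s_L,\alpha\rangle$ comes from $H^i(K,\QZ(j))$, which is zero.
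\end{proof}

\begin{cor}\label{surface}
\textup{(i)} One has $\Pic(\ov S)=\NS(\ov S)$ and $H^1(\ov S,\Zl)=0$.

\textup{(ii)} All classes in $H^2(S,\Zl(1))$ and in $H^2(\ov S,\Zl(1))$ are algebraic.

\textup{(iii)} The group $H^3_\nr(X,\QZ(2))$ has finite exponent.
\end{cor}

\begin{proof}
The fields $\ov\F$, $\F$ and $\F(C)$ have $\ell$-cohomological dimension $0$, $1$ and $2$. So the lemma applies to the right-hand side of each of the inclusions
\begin{align*}
\Pic(\ov S)\{\ell\}&\subset H^1_\nr(\ov S,\QZ(1)),\\
\Br(S_K)\{\ell\}&\subset H^2_\nr(S_K,\QZ(1))\qquad(K=\F,\ \ov\F),\\
H^3_\nr(X,\QZ(2))&\subset H^3_\nr(S_{\F(C)},\QZ(2)).
\end{align*}
The first shows that $H^1(\ov S,\Zl(1))=T_\ell\Pic(\ov S)$ is zero, and hence that the Picard variety of $\ov S$ is zero. This is (i). The second gives (ii), by (A). The third gives (iii).
\end{proof}

\section{The kernel of $H^4(X,\Zl(2))\to H^4(\ov X,\Zl(2))$}\label{kernel}

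The group $\NS(\ov S)$ is finitely generated, and every divisor is a difference of very ample divisors. By Bertini's theorem there are smooth very ample curves $D_1,\dots,D_r\subset\ov S$ whose classes generate $\NS(\ov S)$. They descend to curves in $S_{\F'}$ for some finite extension $\F'/\F$. Let $D$ be the disjoint union of these curves, \emph{regarded as a variety over $\F$}, and let $g\colon D\to S$ be the natural morphism. Then $D$ is smooth and projective, and each $D_i$ is a connected component of $\ov D$. Put
\[
Y=C\times_\F D,\qquad f=\mathrm{id}\times g\colon Y\to X.
\]

\begin{lemma}\label{onto}
The map $f_*\colon H^1(\ov Y,\Zl(1))\to H^3(\ov X,\Zl(2))$ is surjective.
\end{lemma}

\begin{proof}
The cohomology of $\ov C$ is free over $\Zl$, and $H^1(\ov S,\Zl)=0$. The K\"unneth formula therefore reads
\begin{align*}
H^1(\ov Y,\Zl(1))&=H^1(\ov D,\Zl(1))\oplus\bigl[H^1(\ov C,\Zl(1))\otimes_{\Zl} H^0(\ov D,\Zl)\bigr],\\
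H^3(\ov X,\Zl(2))&=H^3(\ov S,\Zl(2))\oplus\bigl[H^1(\ov C,\Zl(1))\otimes_{\Zl} H^2(\ov S,\Zl(1))\bigr].
\end{align*}
By the projection formula, $f_*=g_*\oplus(\mathrm{id}\otimes g_*)$.

The surface $\ov S\setminus D_1$ is affine, so it has no cohomology in degree $3$. By the Gysin sequence, $H^1(D_1,\Zl(1))\to H^3(\ov S,\Zl(2))$ is onto. This settles the first summand. For the second, $g_*\colon H^0(\ov D,\Zl)\to H^2(\ov S,\Zl(1))$ is onto by Corollary \ref{surface}(ii) and the choice of the $D_i$.
\end{proof}

\begin{prop}\label{trivial}
Every class in $H^4(X,\Zl(2))$ which vanishes on $\ov X$ is algebraic.
\end{prop}

\begin{proof}
By (B), these classes form the image of the bottom arrow in the commutative square
\[
\begin{tikzcd}
H^1(\ov Y,\Zl(1))_G\arrow[r]\arrow[d,"f_*"']&H^2(Y,\Zl(1))\arrow[d,"f_*"]\\
H^3(\ov X,\Zl(2))_G\arrow[r]&H^4(X,\Zl(2)).
\end{tikzcd}
\]
The left arrow is onto by Lemma \ref{onto}, since taking coinvariants is right exact. It is thus enough to show that the image of the top arrow consists of algebraic classes.

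The module $H^1(\ov Y,\Zl(1))$ is the Tate module of the Picard variety of $Y$. This abelian variety has finitely many $\F$-points. Hence $\sigma-1$ is injective on its Tate module, and so has finite cokernel. The image of the top arrow therefore consists of torsion classes, which are algebraic by (A).
\end{proof}

\section{Invariant classes, unramified classes and proof of Theorem \ref{main}}\label{end}

\begin{prop}\label{coker}
The group $\Coker(\cl)$ is a quotient of $\Hom_G(\NS(\ov S)\{\ell\},J(\ov\F))$. In particular it is finite.
\end{prop}

\begin{proof}
By (B) and Proposition \ref{trivial}, the maps \eqref{strong} and \eqref{weak} have the same cokernel. The class of $c$ is a $G$-invariant basis of $H^2(\ov C,\Zl(1))$, so the K\"unneth formula gives a decomposition of $G$-modules
\[
H^4(\ov X,\Zl(2))=H^4(\ov S,\Zl(2))\oplus H^2(\ov S,\Zl(1))\oplus M,
\]
where $M=H^1(\ov C,\Zl)\otimes_{\Zl}H^3(\ov S,\Zl(2))$. The first summand is generated by the class of $C\times s$. By (B) and Corollary \ref{surface}(ii), the invariants of the second are generated by the classes of the cycles $c\times E$, with $E$ a divisor on $S$. So $\Coker(\cl)$ is a quotient of $M^G$.

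By (A) and Corollary \ref{surface}(i), we have $H^1(\ov S,\QZ(1))=\NS(\ov S)\{\ell\}$. Poincar\'e duality then gives
\[
H^3(\ov S,\Zl(2))=\Hom(\NS(\ov S)\{\ell\},\QZ(1)).
\]
The module $H^1(\ov C,\Zl)$ is free of finite rank, and its tensor product with $\QZ(1)$ is $J(\ov\F)\{\ell\}$. Hence $M=\Hom(\NS(\ov S)\{\ell\},J(\ov\F))$ as a $G$-module. This group is finite.
\end{proof}

\begin{prop}\label{unram}
The group $H^3_\nr(X,\QZ(2))$ is a quotient of $\Coker(\cl)$.
\end{prop}

\begin{proof}
Put $A=H^3_\nr(X,\QZ(2))$ and $Q=\Coker(\cl)$. For a closed subset $Z\subset X$ of dimension at most $1$, let $A_Z$ be the image of
\[
H^3(X\setminus Z,\QZ(2))\to H^3(\F(X),\QZ(2)).
\]
Then $A_Z\subset A$, and $A_Z$ grows with $Z$.

We first check that $A$ is the union of the $A_Z$. A class $\alpha\in A$ comes from a class $\alpha'$ on $X\setminus E$, for some reduced divisor $E$. Let $E^\circ$ be a smooth dense open subset of $E$, and let $Z=E\setminus E^\circ$. Consider the Gysin sequence
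\[
H^3(X\setminus Z,\QZ(2))\to H^3(X\setminus E,\QZ(2))\to H^2(E^\circ,\QZ(1)).
\]
Since $\alpha$ is unramified, the image of $\alpha'$ vanishes at the generic points of $E^\circ$. After shrinking $E^\circ$ this image is zero, and then $\alpha\in A_Z$.

Now let $Z$ be large enough that the classes of its irreducible curves generate the image of $\cl$. This is possible because that image is finitely generated. Put $U=X\setminus Z$. Let $Z^\circ$ be a smooth curve obtained from $Z$ by removing finitely many closed points. These points have codimension $3$ in $X$, so by purity their removal does not change $H^4(X,\Zl(2))$. The Gysin sequence thus takes the form
\[
H^0(Z^\circ,\Zl)\to H^4(X,\Zl(2))\to H^4(U,\Zl(2))\to H^1(Z^\circ,\Zl).
\]
The cokernel of the first map is the finite group $Q$. The last group is torsion-free, as is any $H^1(-,\Zl)$. Therefore $H^4(U,\Zl(2))_\tors=Q$, and the Bockstein sequence of $U$ reads
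\[
0\to H^3(U,\Zl(2))\otimes_{\Zl}\QZ\to H^3(U,\QZ(2))\to Q\to0.
\]
The group on the left is divisible, while $A$ has finite exponent by Corollary \ref{surface}(iii). So the group on the left maps to zero in $A$, and $A_Z$ is a quotient of $Q$.

The orders of the $A_Z$ are thus bounded, and their filtered union $A$ equals $A_Z$ for all large $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{maincor}]
The two surjections are given by Propositions \ref{coker} and \ref{unram}. Under \eqref{cond}, all three groups are zero.
\end{proof}

We close with two remarks, not used above, in which $S$ need not be geometrically $CH_0$-trivial.

\begin{rmk}
Suppose only that $b_2(\ov S)$ equals the rank of $\NS(\ov S)$. Then $H^2(\ov S,\Zl(1))$ is still algebraic, by (A). Add to $Y$ a component $\{x\}\times S$, where $x$ is a closed point of $C$. Its $H^1$ maps onto the additional K\"unneth summand $H^2(\ov C,\Zl(1))\otimes H^1(\ov S,\Zl(1))$. So Lemma \ref{onto} and Proposition \ref{trivial} remain true. This recovers \cite[Th\'eor\`eme 1.3]{Scavia}: for such $S$, the map \eqref{strong} is onto if and only if \eqref{weak} is.
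\end{rmk}

\begin{rmk}
The same construction gives the auxiliary result \cite[Th\'eor\`eme 1.5]{CTS}. Let $S$ be any smooth projective geometrically connected surface, let $W$ be a product of curves with the same properties, and let $X=W\times S$. The assertion is that a class $\alpha\in H^3(X,\QZ(2))$ which vanishes on $\ov X$ also vanishes over $\F(X)$.

Take $f\colon Y=W\times D\to X$, with $D$ as in \S\ref{kernel}. By the K\"unneth formula,
\[
H^3(\ov X,\Zl(2))_\tors=H^3(\ov S,\Zl(2))_\tors\oplus\bigl[H^1(\ov W,\Zl(1))\otimes_{\Zl}H^2(\ov S,\Zl(1))_\tors\bigr].
\]
This group lies in $f_*H^1(\ov Y,\Zl(1))$, by (A) and the proof of Lemma \ref{onto}. Let $\beta$ denote the Bockstein map. Since $\alpha$ comes from $H^2(\ov X,\QZ(2))_G$, the class $\beta(\alpha)$ comes from $H^3(\ov X,\Zl(2))_\tors$ through (B). As in Proposition \ref{trivial}, it is the image under $f_*$ of a torsion class in $H^2(Y,\Zl(1))$. Write that class as $\beta(\gamma)$, with $\gamma\in H^1(Y,\QZ(1))$. Deligne's theorem on weights \cite{Deligne}, used only here, gives $H^3(X,\Q_\ell(2))=0$. So $\beta$ is injective on $H^3(X,\QZ(2))$. Hence $\alpha=f_*\gamma$, which vanishes outside the divisor $f(Y)$.
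\end{rmk}

\end{document}
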